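\documentclass[pra,a4paper,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Optimal gain-assisted superluminal light propagation through a chain of Bose-Einstein condensate cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest pulse advance of a stable linear optical system with $N$ resonances and peak gain $G$ is determined. For pulses of half-bandwidth $B$ and any fixed distortion, it is $[A+O(A^{1/3})]/B$, where $A=N/\vartheta^2(G^{-2/N})$ and $\vartheta$ is the Jacobi theta function. The error term is uniform in $N$ and $G$ as $A\to\infty$, and the upper bound holds with explicit constants for every $N$. The matching transmission function is constructed from Zolotarev's elliptic rational function. It is then shown that a stable chain of at most $N$ pumped cavities, each containing a Bose-Einstein condensate, realizes this function while amplifying the pulse by any prescribed factor. At fixed peak gain per resonance, the optimal advance grows linearly with $N$. Even with unlimited gain, the advance per resonance is asymptotically at most $1/B$.
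\end{abstract}
\maketitle

\section{Introduction}

A smooth light pulse can leave a dispersive system earlier than a copy that has traveled in vacuum. This is compatible with causality, because the front of a signal is never advanced. The effect has been observed in absorption lines~\cite{Chu}. It also occurs without attenuation between two gain lines~\cite{Steinberg,Wang}, where it is known as gain-assisted superluminal propagation. A large advance requires both a high gain outside the pulse spectrum and many resonances. Kitano \emph{et al.} found that a cascade of $N$ identical stages gives an advance proportional to $\sqrt N$~\cite{Kitano}. Kandic and Bridges related the advance to the out-of-band gain for several families of filters, and reached a linear growth with the logarithm of the gain at high order~\cite{Kandic}. Macke, S\'egard and Wielonsky minimized the mean-square gain for a given advance and distortion, with no limit on the number of resonances, and evaluated the optimum numerically~\cite{MSW}. More recently, Duggan \emph{et al.} derived a stability bound that applies to each zero-pole pair, and concluded that added complexity brings only minor practical improvement~\cite{Duggan}. To our knowledge, the best advance for a given gain \emph{and} a given number of resonances has not been found.

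Optomechanical cavities provide resonances that are controlled by a pump laser~\cite{Weis}. They support slow and fast light~\cite{Safavi,Tarhan}, and arrays of them have been proposed as delay lines~\cite{Chang}. The mechanical element can be a density wave of a Bose-Einstein condensate (BEC)~\cite{Brennecke}. Kazemi, Ghanbari and Mahmoudi found a gain doublet in the probe transmission of a BEC-cavity system, and inferred superluminal propagation from the dip between the two peaks~\cite{Kazemi}. However, Macke and S\'egard showed that the group delay is positive in all the cases for which this inference was made~\cite{Comment}. The advanced pulse that they did find in this system is strongly attenuated.

In this paper, we determine the optimal advance as a joint function of the number of resonances and the peak gain, with a relative error that vanishes for large advances. We work with the complex transmission over the whole pulse spectrum, so the result concerns actual pulses and does not rely on a dip or on the group delay at one frequency. We first prove an upper bound for all stable systems and then construct a transmission function that meets it. Finally, we realize this function with a chain of BEC cavities. This establishes gain-assisted superluminal propagation in the BEC-cavity model by arbitrarily many pulse widths, with an asymptotically minimal number of resonances.

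\section{Model and Equations}

The building block is the system of Refs.~\cite{Brennecke,Kazemi}. A cavity mode $\hat a$ is coupled with strength $g$ to a Bogoliubov mode $\hat c$ of frequency $\omega_m$. In the frame of the pump, the Hamiltonian without the drive terms is
\begin{equation}
\hat H=\hbar\omega_m\hat c^\dagger\hat c+\hbar\Delta'\hat a^\dagger\hat a+\hbar g(\hat c+\hat c^\dagger)\hat a^\dagger\hat a .
\end{equation}
The pump produces a mean photon number $\bar n$ and shifts the cavity-pump detuning from $\Delta'$ to $\Delta_c$. A weak probe $a_{\rm in}$ drives small deviations of $\hat a$ and of $\hat X=(\hat c+\hat c^\dagger)/\sqrt2$, which obey
\begin{align}
\delta\dot a&=-(\kappa/2+i\Delta_c)\,\delta a-ig\sqrt{2\bar n}\,\delta X+\sqrt{\eta\kappa}\,a_{\rm in},\\
\delta\ddot X+\gamma_m\delta\dot X+\omega_m^2\delta X&=-\omega_m g\sqrt{2\bar n}\,(\delta a+\delta a^*).
\end{align}
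Here $\kappa$ and $\gamma_m$ are the optical and mechanical damping rates, and $\eta\in(0,1]$ is the fraction of $\kappa$ due to the probe channel. The output is $a_{\rm in}-\sqrt{\eta\kappa}\,\delta a$. We use the time dependence $e^{-i\omega\tau}$ for a field of frequency $\omega$. At the probe-pump detuning $\delta=\omega_{pr}-\omega_{pu}$, the transmission is
\begin{equation}\label{exact}
t=1-\eta\kappa\,\frac{\kappa/2-i(\delta+\Delta_c)+2i\omega_mg^2\bar n\chi}{(\kappa/2-i\delta)^2+\Delta_c^2-4\omega_mg^2\bar n\Delta_c\chi},
\qquad \chi=\frac1{\omega_m^2-\delta^2-i\gamma_m\delta}.
\end{equation}
It has at most four poles. For $\eta=1/2$ it is the transmission of Ref.~\cite{Kazemi}, with the misprints corrected as in Ref.~\cite{Comment}.

Let the probe spectrum lie within $\pm B$ of a carrier frequency $\omega_0$, and put $x=(\omega_{pr}-\omega_0)/B$. We call $|x|\le1$ the band. We pump on the blue sideband, $\Delta_c\approx\delta\approx-\omega_m$, in the resolved-sideband regime, where $\omega_m$ is much larger than all other rates. Then $\kappa/2-i(\delta+\Delta_c)\to2i\omega_m$ and $\chi^{-1}\to2\omega_mB(x-\mu)$, and Eq.~(\ref{exact}) becomes
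\begin{equation}\label{stage}
t(x)=1-\frac{2\eta}{1+id-i\beta x-iC/(x-\mu)},
\end{equation}
with
\begin{equation}
\mu=\frac{\omega_{pu}-\omega_m-\omega_0-i\gamma_m/2}{B},\quad
d=\frac{2(\omega_{pu}+\Delta_c-\omega_0)}{\kappa},\quad
C=\frac{2g^2\bar n}{\kappa B},\quad \beta=\frac{2B}{\kappa}.
\end{equation}
For a broad cavity, $\beta\to0$, only one resonance remains:
\begin{equation}\label{onepole}
t(x)=\frac{(1-2\eta+id)(x-\mu)-iC}{(1+id)(x-\mu)-iC}.
\end{equation}

A chain consists of such cavities, each with its own pump and parameters, joined by dispersionless one-way links in which the pump light is removed. Its transmission, relative to vacuum propagation over the same distance, is the product of the individual transmissions. A chain of $N$ broad cavities therefore has $N$ resonances.

We compare the chain with all linear time-invariant systems of the same order. Write the transmission as $t_0h(x)$, where the constant $t_0$ is the desired in-band gain. The propagation is gain-assisted if $|t_0|>1$. A stable system with $N$ resonances is one for which $h$ is rational with at most $N$ poles, counted with multiplicity, all in ${\rm Im}\,x<0$. It advances pulses by $T/B$, with distortion $\epsilon$ and relative peak gain $G$, if
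\begin{equation}\label{spec}
|h(x)-e^{-iTx}|\le\epsilon\quad\text{for }|x|\le1,\qquad |h(x)|\le G\quad\text{for all real }x .
\end{equation}
By Parseval's identity, every pulse within the band then emerges as its amplified and advanced copy, with relative root-mean-square error at most $\epsilon$. We denote by $T_{\max}(N,G,\epsilon)$ the supremum of the attainable $T$.

\section{Results and discussion}

Let $N\ge1$, $G>1$ and $0<\epsilon<1$. Define
\begin{equation}\label{law}
A=A(N,G)=\frac{N}{\vartheta^2(G^{-2/N})},\qquad \vartheta(q)=1+2q+2q^4+2q^9+\cdots,
\end{equation}
and the constants
\begin{equation}
b=\frac4\pi\Big(\arcsin\epsilon+\ln\frac{1+\epsilon}{1-\epsilon}\Big),\qquad L=\ln\frac8\epsilon .
\end{equation}
Our main result has three parts.

(i) For all $N$, $G$ and $\epsilon$,
\begin{equation}\label{upper}
T_{\max}\le A+3\max\{b,\;b^{2/3}A^{1/3}\}.
\end{equation}

(ii) There is a number $A_0$, depending only on $\epsilon$, such that for $A\ge A_0$
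\begin{equation}\label{lower}
T_{\max}\ge A-3L^{2/3}A^{1/3}.
\end{equation}

(iii) For $A\ge A_0$ and any $|t_0|\ge1$, a stable chain of at most $N$ BEC cavities satisfies Eq.~(\ref{spec}) with $T$ at least as large as the right side of Eq.~(\ref{lower}).

The derivations use standard properties of elliptic functions~\cite{Akhiezer}. For a modulus $0<k<1$, let $K,E$ be the complete elliptic integrals, and let $K',E'$ be those of modulus $k'=\sqrt{1-k^2}$. The nome is $q=e^{-\pi K'/K}$, and $K=(\pi/2)\vartheta^2(q)$. If $k$ is chosen so that $q=G^{-2/N}$, Eq.~(\ref{law}) reads
\begin{equation}\label{param}
N=\frac2\pi AK,\qquad \ln G=AK'.
\end{equation}
Since $K'=(\pi/2)\vartheta^2(e^{-\pi K/K'})$, we also have
\begin{equation}\label{dual}
A=\frac{(2/\pi)\ln G}{\vartheta^2\big(e^{-\pi^2N/(2\ln G)}\big)}.
\end{equation}
Equations (\ref{law}) and (\ref{dual}) make sense for real $N>0$. They show that $A$ increases with both $N$ and $\ln G$, is homogeneous of degree one in this pair, and is smaller than both $N$ and $(2/\pi)\ln G$.

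\medskip\noindent\emph{The upper bound.}
We use Bode's device of weighting the logarithm of the transmission by a square root, so that the gain enters on some intervals and the phase on others~\cite{Bode}. The gain is bounded by $G$, and the total fall of the phase is bounded by $\pi N$.

Let $h$ satisfy Eq.~(\ref{spec}) with $T\ge0$. Being bounded, it has at most $N$ zeros. Reflecting those in the upper half-plane into the lower one gives a function $h_0$ with $|h_0|=|h|$ on the real axis. Its logarithm is analytic in the upper half-plane, with boundary values $\ln|h|+i\varphi$. For $x>0$ put
\begin{equation}
U(x)=\ln|h(x)h(-x)|,\qquad \Phi(x)=\varphi(-x)-\varphi(x).
\end{equation}
As the frequency increases, each zero of $h_0$ lowers $\varphi$ by at most $\pi$, and each pole raises it. The phase of the all-pass factor $h/h_0$ is nondecreasing, and the phase of $h$ stays within $\arcsin\epsilon$ of $-Tx$ in the band. Hence
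\begin{equation}\label{phase}
\Phi(x)\le\pi N\quad(x>0),\qquad \Phi(x)\ge2Tx-2\arcsin\epsilon\quad(0<x\le1).
\end{equation}

Take $k$ from Eq.~(\ref{param}) and $0<\ell<1$. In the upper half-plane define
\begin{equation}
W(z)=\sqrt{\frac{1-k^2z^2}{1-z^2}},\qquad
\psi(z)=\frac2{\ell^2}\Big(\frac{z}{\sqrt{z^2-\ell^2}}-1\Big),
\end{equation}
with $W(0)=1$ and $\psi\sim z^{-2}$ at infinity. On the positive axis, $W=i|W|$ for $1<x<1/k$, and $W>0$ on the other two intervals. In the band, $1\le W\le(1-x^2)^{-1/2}$. For $0<x<\ell$ we have $\psi=-(2/\ell^2)(1+ix/\sqrt{\ell^2-x^2})$. For $x>\ell$ we have $x^2\psi=2/[s(1+s)]$ with $s=\sqrt{1-\ell^2/x^2}$, which is positive and decreasing in $x$.

The function $W\psi\ln h_0$ is $O(|z|^{-2}\ln|z|)$ at infinity and has only integrable singularities on the real axis. Its integral along that axis therefore vanishes. Since $W\psi$ takes conjugate values at $\pm x$, the real part of this identity is the sum rule
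\begin{equation}\label{sumrule}
\frac2{\ell^2}\int_0^\ell\frac{\Phi W x\,dx}{\sqrt{\ell^2-x^2}}
=\int_0^1UW\,{\rm Re}\,\psi\,dx+\int_1^{1/k}\Phi|W|\psi\,dx+\int_{1/k}^\infty UW\psi\,dx .
\end{equation}

By Eq.~(\ref{phase}) and the bounds on $W$, the left side is at least
\begin{equation}
\frac{4T}{\ell^2}\int_0^\ell\frac{x^2\,dx}{\sqrt{\ell^2-x^2}}
-\frac{4\arcsin\epsilon}{\ell^2}\int_0^\ell\frac{x\,dx}{\sqrt{(\ell^2-x^2)(1-x^2)}}
=\pi T-4\arcsin\epsilon\,\frac{\artanh\ell}{\ell^2}.
\end{equation}
In the band, $2\ln(1-\epsilon)\le U\le2\ln(1+\epsilon)$. The integrals of $|{\rm Re}\,\psi|/\sqrt{1-x^2}$ over $(0,\ell)$ and over $(\ell,1)$ both equal $2\ell^{-2}\arcsin\ell$, and $\arcsin\ell\le\artanh\ell$. The first term on the right of Eq.~(\ref{sumrule}) is thus at most
\begin{equation}
4\,\frac{\artanh\ell}{\ell^2}\,\ln\frac{1+\epsilon}{1-\epsilon}.
\end{equation}
In the other two terms we use $\Phi\le\pi N$, $U\le2\ln G$ and $\psi\le\psi(1)/x^2$. The substitution $y=1/x$ gives
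\begin{align}
\int_1^{1/k}\frac{|W|}{x^2}\,dx&=\int_k^1\sqrt{\frac{y^2-k^2}{1-y^2}}\,dy=E'-k^2K',\\
\int_{1/k}^\infty\frac{W}{x^2}\,dx&=\int_0^k\sqrt{\frac{k^2-y^2}{1-y^2}}\,dy=E-k'^2K .
\end{align}
By Eq.~(\ref{param}) and Legendre's relation, these two terms add up to at most
\begin{equation}
2A\psi(1)\,(KE'+K'E-KK')=\pi A\psi(1).
\end{equation}
Altogether, $T\le\psi(1)A+b\,\ell^{-2}\artanh\ell$.

Put $\sigma=\ell/\sqrt{1-\ell^2}$ and $c=\sqrt{1+\sigma^2}$. Then $\psi(1)=1+\sigma^2(2c+1)/(c+1)^2\le1+3\sigma^2/4$ and $\artanh\ell\le\sigma$, so
\begin{equation}
T\le A+\tfrac34A\sigma^2+b\,(\sigma+1/\sigma)\qquad\text{for all }\sigma>0 .
\end{equation}
The choice $\sigma=\min\{1,(b/A)^{1/3}\}$ proves Eq.~(\ref{upper}).

\medskip\noindent\emph{Construction of the transmission function.}
To approach the bound, the phase must fall by nearly $\pi N$ across the band and stay constant up to $|x|=1/k$. Beyond that point, $\ln|h|$ must stay close to $\ln G$. This is the behavior of Zolotarev's function, known from Cauer's elliptic filters. We use its zeros and poles to interpolate $e^{-iTx}$.

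For now, let $n$ be any even positive integer and $k$ any modulus, and put
\begin{equation}
A_1=\frac{\pi n}{2K},\qquad G_1=e^{A_1K'},
\end{equation}
so that $A_1=A(n,G_1)$. We assume that $n\le A_1^3$ and that $A_1$ is large. Throughout, ``large'' means larger than a number depending only on $\epsilon$.

Let $\lambda$ be the modulus with nome $q^n=G_1^{-2}$, and let $K_\lambda,K'_\lambda$ be its complete integrals. Put $M=nK_\lambda/K=K'_\lambda/K'$. Then $M\ge A_1$, and the theta series for the modulus gives $\lambda\ge4G_1^{-1}/\vartheta^2(G_1^{-2})\ge1/G_1$. The relation
\begin{equation}
Z\big(\cd(u,k)\big)=\cd(Mu,\lambda)
\end{equation}
defines an even rational function $Z$ of degree $n$, with the following properties~\cite{Akhiezer,Lutovac}. Its zeros are $x_j=\cd u_j$, where $u_j=(2j-1)K/n$ and $j=1,\dots,n$. Its poles are $1/(kx_j)$. On the real axis,
\begin{equation}\label{Zprop}
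|Z|\le1\ \ (|x|\le1),\qquad |Z|\le\frac1\lambda\ \ (|x|\le1/k),\qquad Z(x)\,Z\Big(\frac1{kx}\Big)=\frac1\lambda .
\end{equation}
An omitted modulus is always $k$. We will also use $\sn s\ge\tanh s$ on $[0,K]$, which follows from $\sn'\ge1-\sn^2$.

Set $v=(L/A_1)^{1/3}\le1/2$ and
\begin{equation}\label{T}
T=A_1(1-2v^2)=A_1-2L^{2/3}A_1^{1/3}.
\end{equation}
Our transmission function is $h=rD$, where
\begin{equation}\label{design}
r(x)=Z(x)\sum_{j=1}^n\frac{e^{-iTx_j}}{Z'(x_j)(x-x_j)},\qquad
D(x)=\prod_{j=1}^n\frac{1-kx_jx}{1-k(x_j+i\alpha_j)x},
\end{equation}
and $\alpha_j=\epsilon(1-k|x_j|)/(4n)$. The factor $D$ replaces the real poles of $r$ by the points $1/[k(x_j+i\alpha_j)]$, which lie in the lower half-plane. Thus $h$ is stable, has at most $n$ poles, and vanishes at infinity.

\medskip\noindent\emph{Distortion.}
For $|x|\le1$, the residue theorem gives the Hermite remainder formula~\cite{Walsh}
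\begin{equation}\label{Hermite}
e^{-iTx}-r(x)=\frac{Z(x)}{2\pi i}\oint\frac{e^{-iT\zeta}\,d\zeta}{Z(\zeta)(\zeta-x)},
\end{equation}
where the contour encircles the band. Up to orientation, we take it to be $\zeta=\sn(s+iv)$ with $-K\le s\le3K$. We bound the three factors of the integrand in turn.

First, let $S=\jsc(v,k')$. Since $dS/dv=\sqrt{(1+S^2)(1+k^2S^2)}$, we have $\sinh v\le S\le\tan v\le v+v^3$. The addition theorem gives
\begin{equation}
{\rm Im}\,\zeta=\frac{S\cn s\,\dn s}{1+k^2S^2\sn^2s}\le S\Big(1-\frac{\min\{s^2,1\}}3\Big).
\end{equation}
Here we used $\cn s\le1/\cosh s$ for $|s|\le K$, and $\cn s\le0$ on the rest of the contour.

Second, $Z(\zeta)=\sn(s_1+iMv,\lambda)$ for some real $s_1$. Let $S_1=\jsc(Mv,\lambda')$, so that $S_1\ge\sinh Mv$ as above. Because $v<K'/2$, we have $Mv<K'_\lambda/2$ and hence $\lambda S_1^2<1$. The addition theorem now gives
\begin{equation}
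|Z(\zeta)|^2=\frac{S_1^2+\sn^2(s_1,\lambda)}{1+\lambda^2S_1^2\sn^2(s_1,\lambda)}\ge S_1^2\ge\sinh^2(A_1v).
\end{equation}

Third, the disk $|u-s-iv|<v$ lies in the strip $0<{\rm Im}\,u<K'$ and has diameter less than $4K$. So $\sn u$ is univalent on it and omits $[-1,1]$. Koebe's one-quarter theorem gives $|\zeta-x|\ge(v/4)\,|d\zeta/ds|$.

Inserting these bounds in Eq.~(\ref{Hermite}), and treating $|s|\le1$ and $|s|>1$ separately, we obtain
\begin{equation}\label{err}
|e^{-iTx}-r(x)|\le\frac{2e^{TS}}{\pi v\sinh(A_1v)}\left[\sqrt{\frac{3\pi}{TS}}+4Ke^{-TS/3}\right].
\end{equation}
By Eq.~(\ref{T}), $TS\le A_1(1-2v^2)(v+v^3)\le A_1v-L$. As $A_1\to\infty$ we have $v^2TS\to L$, uniformly in $k$. Moreover $K\le\pi A_1^2/2$, so $Ke^{-TS/3}/v\to0$. The right side of Eq.~(\ref{err}) is therefore at most $[4\sqrt{3/(\pi L)}+o(1)]e^{-L}$. Since $L>2$, this is below $4e^{-L}=\epsilon/2$ for large $A_1$.

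In terms of $y=1/(kx)$, the factors of $D$ are $D_j=(y-x_j)/(y-x_j-i\alpha_j)$. On the real axis $|D_j|\le1$. In the band $|y-x_j|\ge1-k|x_j|$, so $|D_j-1|\le\epsilon/(4n)$ and $|D-1|\le\epsilon/4$. Hence
\begin{equation}\label{dist}
|h(x)-e^{-iTx}|\le3\epsilon/4\qquad(|x|\le1).
\end{equation}

\medskip\noindent\emph{Peak gain.}
The definition of $Z$ gives $|Z'(x_j)|=M[(1-x_j^2)(1-k^2x_j^2)]^{-1/2}$. For $|x|\ge1$ we have $|x-x_j|\ge(1-x_j^2)/2$. Each term of the sum in Eq.~(\ref{design}) is then bounded by
\begin{equation}
\frac2M\sqrt{\frac{1-k^2x_j^2}{1-x_j^2}}=\frac2{M\sn u_j}\le\frac{2}{A_1\tanh[\pi/(2A_1)]}\le2 .
\end{equation}
Thus $|h|\le2n|ZD|$ outside the band. For $1\le|x|\le1/k$ this is at most $2n/\lambda$.

For $|x|>1/k$, write $y=1/(kx)=\cd u$ with $0\le u\le2K$, and choose $j$ such that $|u-u_j|\le K/n=\pi/(2A_1)$. The concavity of $\sn$ on a quarter period gives
\begin{equation}
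|Z(y)|=\sn(M|u-u_j|,\lambda)\ge\frac nK|u-u_j| .
\end{equation}
Also $|dy/du|=\sqrt{(1-y^2)(1-k^2y^2)}\le2(1-k|y|)$. So $1-k|y|$ changes by at most a factor $e^{\pi/A_1}$ between $u_j$ and $u$, and for $A_1\ge6$
\begin{equation}
|y-x_j|\le\frac{\pi}{A_1}e^{\pi/A_1}(1-k|x_j|)\,|Z(y)|\le(1-k|x_j|)\,|Z(y)| .
\end{equation}
With $|D|\le|y-x_j|/\alpha_j$ and the last relation of Eq.~(\ref{Zprop}), this gives $|Z(x)D(x)|\le4n/(\epsilon\lambda)$. On the whole real axis, therefore,
\begin{equation}\label{gain}
|h(x)|\le8n^2G_1/\epsilon .
\end{equation}

It remains to choose $n$ and $G_1$ for given $N$ and $G$, when $A=A(N,G)$ is large. Let $N_1=\min\{N,A^2\}$. If $N>A^2$, then in Eq.~(\ref{param}) $K$ is large, so $K'<2$ and $\ln G<2A$. Equation~(\ref{dual}) then gives $A(N_1,G)\ge A/\vartheta^2(e^{-\pi^2A/4})$. In either case, $A(N_1,G)\ge A-1$.

Take for $n$ the largest even integer not exceeding $N_1$, and set $\ln G_1=\ln G-\rho$ with $\rho=\ln(16A^4/\epsilon)$. Since $N_1\ge A$ and $\ln G\ge A$, we have $n\ge(1-\rho/A)N_1$ and $\ln G_1\ge(1-\rho/A)\ln G$. Monotonicity and homogeneity imply
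\begin{equation}
A-\rho-1\le A_1\le A .
\end{equation}
In particular $A_1$ is large and $n\le A_1^3$, as was assumed. Equation~(\ref{gain}) gives $|h|\le G/2$. Equation~(\ref{T}) gives $T\ge A-\rho-1-2L^{2/3}A^{1/3}$, which proves Eq.~(\ref{lower}) because $\rho$ grows only logarithmically with $A$.

\medskip\noindent\emph{Realization with BEC cavities.}
The function $t_0h$ vanishes at infinity. Up to a constant, it is therefore a product of at most $N$ factors of the forms $(x-z)/(x-p)$ and $1/(x-p)$, with ${\rm Im}\,p<0$ and $z\ne p$. At least one factor is of the second form. We assign one cavity to each factor.

The pole $p$ and the zero $z$ of Eq.~(\ref{onepole}) satisfy
\begin{equation}\label{invert}
z-p=\frac{2i\eta C}{(1-2\eta+id)(1+id)},\qquad \mu=p-\frac{iC}{1+id}.
\end{equation}
For $\eta=1/4$, the first denominator has argument $\arctan2d+\arctan d$, which takes every value in $(-\pi,\pi)$. For $\eta=3/4$ and $d=0$, the argument is $\pi$. So $\eta$ and $d$ can be chosen to give the direction of $z-p$, and the pump strength $C>0$ to give its length. The second relation then fixes the pump frequency and the damping rate,
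\begin{equation}\label{damping}
\gamma_m=2B\Big(|{\rm Im}\,p|+\frac{C}{1+d^2}\Big),
\end{equation}
which is positive, as it must be.

A factor $1/(x-p)$ is obtained at critical coupling, $\eta=1/2$ and $d=0$, where Eq.~(\ref{onepole}) equals $-iC/(x-p)$ with $\mu=p-iC$. Here $C$ is free, and we use it to set the modulus of the overall constant. A fixed phase shift sets its argument. The chain of broad cavities thus has exactly the transmission $t_0h$.

The same parameters work for sufficiently large finite $\kappa$. The two eigenfrequencies of a cavity described by Eq.~(\ref{stage}) are $p+O(\beta)$ and $(d-i)/\beta+O(1)$. Both are damped, and one-way links add no feedback, so the chain is stable. For large $|x|$, each factor differs by $O(1/|x|)$, uniformly in $\beta$, from the transmission of an empty cavity, whose modulus is at most one. The product is therefore below $|t_0|G$ outside a fixed interval. Inside that interval it converges uniformly to $t_0h$ as $\beta\to0$. Since our design has the margins $3\epsilon/4$ and $G/2$, Eq.~(\ref{spec}) holds for small $\beta$. This proves (iii).

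\medskip\noindent\emph{Consequences.}
The effect sought in Ref.~\cite{Kazemi} already appears with two cavities. By the synthesis above, they can realize
\begin{equation}
t(x)=t_0\,(1-ixT_0)\,\frac{\xi^2+\gamma^2}{\xi^2+(\gamma-ix)^2},\qquad \xi>\gamma>0,\quad T_0\ge0,\quad |t_0|>1 .
\end{equation}
This is a gain doublet with a dip at $x=0$, where the group advance is $T_0-2\gamma/(\xi^2+\gamma^2)$. For $T_0=0$ the dip is present but the pulse is delayed, as in Ref.~\cite{Comment}. The advance comes from the zero at $x=-i/T_0$, which the second cavity supplies.

For a single cavity, Eq.~(\ref{exact}) has at most four poles, so $A<4$. Equation~(\ref{upper}) then limits the advance for every stable choice of pump power, detuning and damping rates, in or out of the resolved-sideband regime. At $\epsilon=0.05$, for example, $T<5.6$.

For many resonances, the optimal advance is proportional to $N$, in contrast to the $\sqrt N$ scaling of the cascade of Ref.~\cite{Kitano}. The coefficient depends only on $G^{2/N}$, the peak power gain per resonance. For $G^{2/N}=2$, $10$ and $100$, Eq.~(\ref{law}) gives $A/N\approx0.22$, $0.69$ and $0.96$. The two extreme regimes are
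\begin{align}
A&\simeq N\,\big(1-4G^{-2/N}\big),&&\ln G\gg N,\\
A&\simeq\frac2\pi\ln G\,\big(1-4e^{-\pi^2N/(2\ln G)}\big),&&\ln G\ll N.
\end{align}
The first leading term is the convergence threshold of the Chebyshev expansion of $e^{-iTx}$~\cite{TalEzer}, and Eq.~(\ref{upper}) shows that no choice of stable poles improves it. The second is what Bode's gain-phase relation gives for a gain that steps from $1$ to $G$ at the band edges~\cite{Bode}. At fixed gain, $A$ approaches this value exponentially in $N$, which quantifies the diminishing returns noted in Ref.~\cite{Duggan}.

The joint law is stronger than the two limits taken separately. At $\ln G=\pi N/2$, or $13.6$~dB per resonance, each would allow $T\simeq N$. The true optimum is smaller by the factor $\vartheta^2(e^{-\pi})\approx1.18$.

The result has two limitations. First, the bounds agree only to leading order, so they do not fix the optimum at small $A$, and we have not evaluated $A_0$. Second, the chain is a construction within the linearized resolved-sideband model. It needs $\omega_m\gg\kappa\gg B$ and individually adjustable damping rates, which is demanding for condensates. In practice, amplified spontaneous emission and saturation restrict $G$~\cite{MSW}. The upper bound then applies with that value of $G$, however the system is built.

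\section{Conclusion}

A stable linear system with $N$ resonances and relative peak gain $G$ can advance pulses of half-bandwidth $B$ by $N/[B\,\vartheta^2(G^{-2/N})]$ and no more, up to a relative error of order $A^{-2/3}$ at fixed distortion. The upper bound follows from a mixed gain-phase sum rule, and it is met by interpolation at the zeros of Zolotarev's function. A chain of blue-detuned BEC cavities realizes this transmission with one cavity per resonance and with any prescribed amplification of the pulse. Gain-assisted superluminal propagation is therefore possible in the BEC-cavity model, and to leading order no linear time-invariant system with the same number of resonances and the same peak gain gives a larger advance.

\begin{thebibliography}{99}
\bibitem{Chu} S. Chu and S. Wong, Phys. Rev. Lett. \textbf{48}, 738 (1982).
\bibitem{Steinberg} A. M. Steinberg and R. Y. Chiao, Phys. Rev. A \textbf{49}, 2071 (1994).
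\bibitem{Wang} L. J. Wang, A. Kuzmich, and A. Dogariu, Nature \textbf{406}, 277 (2000).
\bibitem{Kitano} M. Kitano, T. Nakanishi, and K. Sugiyama, IEEE J. Sel. Top. Quantum Electron. \textbf{9}, 43 (2003).
\bibitem{Kandic} M. Kandic and G. E. Bridges, IEEE Trans. Circuits Syst. I \textbf{58}, 1727 (2011); Prog. Electromagn. Res. \textbf{134}, 227 (2013); ``Negative group delay prototype filter based on the reciprocal transfer function of a low-pass Butterworth filter capped at finite out-of-band gain,'' Prog. Electromagn. Res. B (2024).
\bibitem{MSW} B. Macke, B. S\'egard, and F. Wielonsky, Phys. Rev. E \textbf{72}, 035601(R) (2005).
\bibitem{Duggan} R. Duggan, H. Moussa, Y. Ra'di, D. L. Sounas, and A. Al\`u, Nat. Commun. \textbf{13}, 1115 (2022).
\bibitem{Weis} S. Weis \emph{et al.}, Science \textbf{330}, 1520 (2010).
\bibitem{Safavi} A. H. Safavi-Naeini \emph{et al.}, Nature \textbf{472}, 69 (2011).
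\bibitem{Tarhan} D. Tarhan, S. Huang, and \"O. E. M\"ustecapl{\i}o\u{g}lu, Phys. Rev. A \textbf{87}, 013824 (2013).
\bibitem{Chang} D. E. Chang, A. H. Safavi-Naeini, M. Hafezi, and O. Painter, New J. Phys. \textbf{13}, 023003 (2011).
\bibitem{Brennecke} F. Brennecke, S. Ritter, T. Donner, and T. Esslinger, Science \textbf{322}, 235 (2008).
\bibitem{Kazemi} S. H. Kazemi, S. Ghanbari, and M. Mahmoudi, Eur. Phys. J. D \textbf{70}, 1 (2016); arXiv:1504.05973.
\bibitem{Comment} B. Macke and B. S\'egard, Comment on Ref.~\cite{Kazemi}, arXiv:1603.07208 (2016).
\bibitem{Akhiezer} N. I. Akhiezer, \emph{Elements of the Theory of Elliptic Functions} (American Mathematical Society, Providence, 1990).
\bibitem{Bode} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
\bibitem{Lutovac} M. D. Lutovac, D. V. To\v{s}i\'c, and B. L. Evans, \emph{Filter Design for Signal Processing Using MATLAB and Mathematica} (Prentice Hall, Upper Saddle River, 2001).
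\bibitem{Walsh} J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, 5th ed. (American Mathematical Society, Providence, 1969).
\bibitem{TalEzer} H. Tal-Ezer and R. Kosloff, J. Chem. Phys. \textbf{81}, 3967 (1984).
\end{thebibliography}

\end{document}
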